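\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\zb}{\bar z}
\newcommand{\pb}{\bar\partial}

\begin{document}

\title{Non-Abelian Fusion and Parabolic Multifractality at Anderson Transitions in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multifractal spectrum at an Anderson transition is known to be parabolic if the critical theory is conformally invariant and obeys Abelian fusion, meaning that a single conformal block or twist family is exchanged. We remove the first hypothesis and weaken the second. In a scale-invariant theory in any dimension $d\ge2$ with a countable operator spectrum, parabolicity follows if the correlators consist of any finite number of factorized blocks. It also follows for infinitely many twist families with arbitrary anomalous dimensions, provided that the correlators are singular only on light cones and have moderate growth. If the exchanged dimensions depend only on the total charge, then subleading operators have parabolic spectra too, all with the same curvature.
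\end{abstract}

\maketitle

The moments of a multifractal (MF) measure scale with a continuum of exponents. Such measures describe turbulent dissipation, fractal growth, random magnets, and the critical wave functions at Anderson transitions (ATs)~\cite{EM}. In a field theory the moments become a continuous family of scaling operators $O_\gamma$~\cite{DL}. A basic question is which functions $\Delta_\gamma$ can occur as their dimensions.

Suslov suggested that an additive operator algebra forces $\Delta_\gamma$ to be a parabola~\cite{Suslov}. In two-dimensional conformal field theory (CFT) this was derived from the exchange of a single Virasoro block~\cite{BWZ,KCGM}. Padayasi and Gruzberg extended the result to all $d\ge2$~\cite{PG}. They assumed conformal invariance, a single twist family in each operator product expansion (OPE), and a four-point function given by a sum of power laws with crossing-symmetric truncations. Because the observed spectra are not parabolic, they inferred that conformal invariance is probably lost at ATs. Recently Mu, Saberi, and Zirnbauer argued that the Abelian picture must be modified, since MF correlators are dressed by other sectors of a non-Abelian theory~\cite{MSZ}. The derivations of Refs.~\cite{BWZ,KCGM,PG} do not apply once a second block or family is exchanged.

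Our main result is that the parabola survives in two much larger classes of theories. One allows \emph{any finite number of blocks}. The other allows \emph{infinitely many twist families}, but no singularities away from the light cones. We use neither special conformal invariance nor unitarity, and we also constrain the subleading operators.

\textit{Multifractality at ATs.}---The pure-scaling observables at an AT are labeled by charges $\gamma=(q_1,\dots,q_n)$, which we take to be real. The symmetry of the sigma model makes the charges add under fusion. It also makes $\Delta_\gamma$ invariant under a Weyl group, which permutes the variables $q_i+c_i/2$ and flips their signs~\cite{GMZ}. The constants $c_i$ are fixed by the symmetry class. An invariant polynomial of degree at most two is an affine function of $\sum_i(q_i+c_i/2)^2$. Together with $\Delta_0=0$ this gives
\begin{equation}
\Delta_\gamma=-b\sum_i q_i(q_i+c_i).
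\label{parabola}
\end{equation}
Our task is therefore to show that $\Delta_\gamma$ is quadratic.

\textit{Three-point amplitudes and the OPE.}---Let $U\subset\mathbb R^n$ be an open connected set of charges, on which $\Delta_\gamma$ is continuous. Let $O'_\gamma$ be a second family of scalar operators, with dimensions $\Delta'_\gamma$. It may be the family $O_\gamma$ itself or a subleading one. For $(\gamma_1,\gamma_2,\gamma_3)\in U^3$ we write
\[
\sigma=\gamma_1+\gamma_2+\gamma_3,\quad \Delta_i=\Delta_{\gamma_i},\quad \Delta_4=\Delta'_\sigma .
\]
We study the coefficient $C(\mathbf r_1,\mathbf r_2,\mathbf r_3)$ of $O'_\sigma$ in the product $\prod_{i=1}^3O_{\gamma_i}(\mathbf r_i)$. For $O'=O$ this \emph{amplitude} multiplies $L^{-\Delta_\sigma}$ in the disorder-averaged three-point correlator of a large system of size $L$.

The only symmetries we use are that $C$ is invariant under translations and rotations, and homogeneous of degree
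\[
\kappa=\Delta_4-\Delta_1-\Delta_2-\Delta_3 .
\]
We place the three points in a plane, identified with $\mathbb C$, and set
\begin{equation}
\begin{gathered}
g(z,\zb)=C(0,z,1),\\
u=z\zb,\qquad v=(1-z)(1-\zb).
\end{gathered}
\end{equation}
In a CFT, $C$ is a four-point function with one point at infinity, and $u^{(\Delta_1+\Delta_2)/2}g$ is the $G$ function of Ref.~\cite{PG}.

We make two standing assumptions.

\noindent(H1) \emph{OPE.} The function $g$ is real analytic for $z\ne0,1$. As $z=re^{i\theta}\to0$, it has an asymptotic expansion in the monomials
\begin{equation}
r^{E-\Delta_1-\Delta_2}(\ln r)^p e^{im\theta},
\label{ope}
\end{equation}
where $p\ge0$ and $m$ are integers and $E$ runs over the dimensions in $O_{\gamma_1}\times O_{\gamma_2}$. Finitely many terms have $\mathrm{Re}\,E$ below any given bound, and the expansion can be differentiated term by term. The same holds for the other two pairs of points.

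\noindent(H2) \emph{Countable spectrum.} There are countably many measurable functions $E_k(\gamma,\gamma')$ with the following property. Every dimension in $O_\gamma\times O_{\gamma'}$, and every limit point of the twists (dimension minus spin), equals some $E_k(\gamma,\gamma')$ up to an integer.

We call the spectrum \emph{graded} if the $E_k$ depend only on $\gamma+\gamma'$. This is the case when each charge sector has its own countable list of dimensions and limiting twists. A single twist family is the graded case with one function, $E_1=\Delta_{\gamma+\gamma'}$.

\textit{A Coulomb gas with screening.}---A simple example shows what to expect beyond Abelian fusion. In $d=2$, take vertex operators with $\Delta_\alpha=2\alpha(Q-\alpha)$ and insert one screening charge $\beta$, with $\Delta_\beta=2$~\cite{DF}:
\begin{align}
g={}&|z|^{-4\alpha_1\alpha_2}|1-z|^{-4\alpha_2\alpha_3}\nonumber\\
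&\times\int\frac{d^2y}{|y|^{4\beta\alpha_1}|y-z|^{4\beta\alpha_2}|y-1|^{4\beta\alpha_3}} .
\label{DF}
\end{align}
This amplitude is a sum of two hypergeometric blocks. Each channel exchanges the dimensions $\Delta_{\alpha_i+\alpha_j}$ and $\Delta_{\alpha_i+\alpha_j+\beta}$, and $\Delta'_\sigma=\Delta_\sigma+2-4\beta\sigma$. The six exchanged dimensions add up to $2\sum_{i=1}^4\Delta_i+2$. The spectra $\Delta$ and $\Delta'$ are different parabolas of equal curvature. We will see that both features are general.

\textit{Beyond Abelian fusion.}---We replace Abelian fusion by either of two conditions.

\noindent(A) \emph{Finite rank.} For some integers $k\ge0$ and $N\ge1$, and for $z$ in some disk,
\begin{equation}
(z-\zb)^k g=\sum_{j=1}^N F_j(z)\tilde F_j(\zb),
\label{rank}
\end{equation}
where $F_j$ and $\tilde F_j$ are holomorphic functions of their arguments.

In $d=2$, condition (A) holds whenever one channel contains finitely many conformal blocks of the Virasoro algebra or of any larger chiral algebra. Logarithmic blocks and complex dimensions are allowed, and $N$ need not be bounded as the charges vary. In any $d$, the condition holds for finite sums of terms $u^av^b(\ln u)^p(\ln v)^{p'}$. The factor $(z-\zb)^k$ admits the denominators that occur in conformal blocks in even $d>2$~\cite{DO}.

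\noindent(B) \emph{Light-cone regularity.} The dimensions are real, and $g$ extends to an entire function of $\xi=\ln u$ and $\eta=\ln v$. For bounded $\mathrm{Re}\,\xi$ and $\mathrm{Re}\,\eta$, it grows at most polynomially in $\mathrm{Im}\,\xi$ and $\mathrm{Im}\,\eta$. In addition, the OPE converges: for small $u$ and $v-1$,
\begin{equation}
g=\sum_\tau\sum_{p\le p_0}u^{(\tau-\Delta_1-\Delta_2)/2}(\ln u)^p f_{\tau p}(v),
\label{twist}
\end{equation}
and likewise in the other two channels. Here $\tau$ runs over the twists of all operators in the OPE, including derivatives. The $f_{\tau p}$ are holomorphic in a fixed disk around $v=1$, and the series converges absolutely with each $f_{\tau p}$ replaced by its supremum there.

Condition (B) says that the only singularities, on any sheet, lie on the light cones $u,v\in\{0,\infty\}$. In particular it excludes the bulk-point singularity at $z=\zb$~\cite{MSDZ}. It places no restriction on the number of twist families or on their anomalous dimensions.

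The sums of power laws used in Ref.~\cite{PG} satisfy (A) if they are finite. They have the analyticity and growth required in (B) if they converge absolutely for all $u,v>0$. Even without that ansatz, a single twist family whose expansion has the usual domain of convergence satisfies (A); see the Supplementary material.

\textit{The constraint from crossing.}---Both conditions lead to one relation among the dimensions.

\noindent\textbf{Proposition.} \emph{Assume (H1) and (H2). If $g\not\equiv0$ satisfies (A) or (B), then there are integers $N\ge1$ and $M$, and indices $a_j,b_j,c_j$, such that}
\begin{align}
N\sum_{i=1}^4\Delta_i=M+\sum_{j=1}^N\big[&E_{a_j}(\gamma_1,\gamma_2)+E_{b_j}(\gamma_2,\gamma_3)\nonumber\\
&+E_{c_j}(\gamma_1,\gamma_3)\big].
\label{constraint}
\end{align}

The proofs are in the Supplementary material. In case (A), we count the zeros of a determinant built from derivatives of $g$. This adapts the Wronskian and monodromy arguments of Vafa, Anderson and Moore, Lewellen, and Mathur, Mukhi, and Sen~\cite{Vafa,AM,Lewellen,MMS}, from which relations like Eq.~\eqref{constraint} are familiar in rational CFT. Our version needs only an asymptotic OPE.

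In case (B), we Fourier transform in the winding angles around the light cones. Let $T_{ij}$ be the closure of the set of twists in $O_{\gamma_i}\times O_{\gamma_j}$. We find $\tau_{ij}\in T_{ij}$ with
\begin{equation}
\tau_{12}+\tau_{23}+\tau_{13}=\Delta_1+\Delta_2+\Delta_3+\Delta_4 ,
\label{tausum}
\end{equation}
which gives Eq.~\eqref{constraint} with $N=1$.

\textit{Eliminating the exchanged operators.}---In the Abelian case, the right side of Eq.~\eqref{constraint} is expressed through $\Delta_\gamma$ itself. Here it contains unknown dimensions, and the integers and indices may jump as the charges vary. The key observation is that each unknown term depends on only \emph{two} of the three charges.

There are countably many choices of $N$, $M$, and the indices. Each choice defines a measurable set $X\subset U^3$ on which Eq.~\eqref{constraint} holds. These sets cover all triples to which the Proposition applies. On each of them we use the following fact, proved in the Supplementary material.

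\noindent\textbf{Lemma.} \emph{Let $F$ be a $C^k$ function on an open subset of a Euclidean space, and let $w_1,\dots,w_k$ be vectors. Suppose that $F=A_1+\dots+A_k$ on a measurable set $X$, where $A_j$ is constant along lines parallel to $w_j$. Then $\partial_{w_1}\cdots\partial_{w_k}F=0$ almost everywhere on $X$.}

First take $F=\Delta'_\sigma$ and
\[
w_1=(e,0,0),\quad w_2=(0,e',0),\quad w_3=(0,0,e''),
\]
where $e,e',e''$ are basis vectors of $\mathbb R^n$. Every other term in Eq.~\eqref{constraint} is independent of at least one charge. Hence, if $\Delta'$ is $C^3$,
\begin{equation}
\partial_e\partial_{e'}\partial_{e''}\Delta'_\sigma=0
\label{third}
\end{equation}
almost everywhere on $X$.

Next suppose that the spectrum is graded and that $\Delta$ and $\Delta'$ are $C^2$. Take $F=\sum_{i=1}^4\Delta_i$ and
\[
w_1=(-e,e,e),\qquad w_2=(e',-e',e').
\]
Among the three pair sums, $w_1$ changes only $\gamma_2+\gamma_3$, and $w_2$ changes only $\gamma_1+\gamma_3$. So the Lemma applies with $k=2$. In terms of the Hessians $\mathsf H$ and $\mathsf H'$ of $\Delta$ and $\Delta'$, it gives
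\[
\mathsf H'(\sigma)+\mathsf H(\gamma_3)=\mathsf H(\gamma_1)+\mathsf H(\gamma_2).
\]
The same holds with the three charges permuted. Comparing the three equations, we find
\begin{equation}
\mathsf H(\gamma_1)=\mathsf H(\gamma_2)=\mathsf H(\gamma_3)=\mathsf H'(\sigma)
\label{hessian}
\end{equation}
almost everywhere on $X$.

If the sets $X$ cover almost all of $U^3$, then Eqs.~\eqref{third} and \eqref{hessian} hold throughout $U^3$ by continuity. If $\Delta$ and $\Delta'$ are real analytic, a single $X$ of positive measure suffices, since a nonzero analytic function on a connected domain vanishes only on a null set. This proves our main result.

\begin{quote}
\textbf{Theorem.} Let $d\ge2$ and assume (H1) and (H2). Suppose that for almost every triple in $U^3$ the amplitude is nonzero and satisfies (A) or (B).

(i) If $\Delta'$ is $C^3$, it is a polynomial of degree at most two on $U+U+U$.

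(ii) If the spectrum is graded and $\Delta,\Delta'$ are $C^2$, then $\Delta$ on $U$ and $\Delta'$ on $U+U+U$ are polynomials of degree at most two with the same Hessian.

If $\Delta$ and $\Delta'$ are real analytic on connected domains, it is enough that the set of such triples is not null, and the conclusions hold on the whole domains.
\end{quote}

Taking $O'=O$ shows that the MF spectrum is quadratic. For an analytic spectrum with Weyl symmetry, this is Eq.~\eqref{parabola}.

Part (ii) does not even require $O_{\gamma_1+\gamma_2}$ to appear in the OPE. Applied to a subleading analytic family, it says that the correction-to-scaling exponent $\Delta'_\gamma-\Delta_\gamma$ is \emph{affine} in $\gamma$. The example~\eqref{DF} shows that its slope can be nonzero. If both spectra have the Weyl symmetry, the slope vanishes and the exponent is independent of $\gamma$.

In case (B) we can also determine the amplitude, as shown in the Supplementary material.

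\noindent\textbf{Corollary.} \emph{Let $O'=O$ and let $\Delta$ be given by Eq.~\eqref{parabola}. Suppose that (B) holds without logarithms, and that no twist in $O_{\gamma_i}\times O_{\gamma_j}$ lies below $\Delta_{\gamma_i+\gamma_j}$. Then}
\begin{equation}
C\propto\prod_{i<j}|\mathbf r_i-\mathbf r_j|^{\Delta_{\gamma_i+\gamma_j}-\Delta_i-\Delta_j}.
\label{CG}
\end{equation}

This is the Coulomb gas amplitude, so here conformal invariance is a conclusion. Reference~\cite{PG} asked whether the higher members of a twist family can acquire anomalous dimensions. Under (B), such dimensions cannot spoil the parabola. If they are all nonnegative and there are no logarithms, they vanish for every operator that contributes to $C$.

\textit{Summary and outlook.}---We have extended the parabolic law from one block to any finite number of blocks, and from one twist family to infinitely many families in light-cone regular amplitudes. For an analytic spectrum obeying (H1) and (H2), the contrapositive is strong. If $\Delta_\gamma$ is not quadratic, then for almost every triple of charges a nonzero amplitude has infinite rank and violates (B).

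This applies to the spin quantum Hall transition. There $c_1=-3$ and $c_2=-7$, so Eq.~\eqref{parabola} requires $\Delta_{(1,1)}=4\Delta_{(1,0)}$. The percolation mapping gives $\Delta_{(1,0)}=1/4$ and $\Delta_{(1,1)}=5/4$~\cite{KGM}. Under our standing assumptions, generic MF correlators at this transition therefore need infinitely many blocks of any chiral algebra. Likewise, the non-Abelian dressing proposed in Ref.~\cite{MSZ} leaves the asymptotic exponents parabolic as long as the dressed amplitudes have finitely many blocks. In $d=3$, the nonparabolicity found numerically~\cite{RVSR} implies that, if the OPE converges, generic amplitudes have singularities off the light cones or grow faster than any power of the winding angle. The Theorem also covers surface operators in $d\ge3$, since its proof uses only three points in a plane.

Special conformal invariance was never used. A nonparabolic spectrum thus refutes (A) and (B) whether or not the theory is conformal, and by itself it does not show that conformal invariance is lost. Indeed, the layering operators of the Brownian loop soup are conformal primaries with additive charges $\beta$ and $\Delta_\beta\propto1-\cos\beta$. Their known four-point function exchanges dimensions in $\Delta_{\beta_1+\beta_2}+\frac13\mathbb Z_{\ge0}$~\cite{CFGK}. This example shows that (H1) and (H2) alone do not imply parabolicity.

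Our results are conditional on the stated properties of the OPE. We do not claim that a particular AT satisfies (A) or (B), and we do not decide whether ATs are conformally invariant. It remains open which amplitudes of infinite rank with a branch point at $z=\zb$ still force a parabola.

\clearpage
\onecolumngrid
\section*{Supplementary material}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\subsection{The constraint for amplitudes of finite rank}

\emph{Step 1: A determinant.} Put $f=(z-\zb)^kg$. Since $g$ is real analytic and nonzero on the connected set $\mathbb C\setminus\{0,1\}$, $f$ does not vanish identically on the disk. Choose $N$ minimal in Eq.~\eqref{rank}. Then the $F_j$ are linearly independent, and so are the $\tilde F_j$. Define, on all of $\mathbb C\setminus\{0,1\}$,
\begin{equation}
D=\det\big(\partial^i\pb^jf\big)_{0\le i,j<N}.
\end{equation}
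On the disk, this matrix is the product of two Wronskian matrices. Linearly independent holomorphic functions have a nonzero Wronskian, so $D=W(z)\tilde W(\zb)\not\equiv0$ there. It follows that
\begin{equation}
D\,\partial\pb D=\partial D\,\pb D
\label{bilinear}
\end{equation}
on the disk, and hence on $\mathbb C\setminus\{0,1\}$ by real analyticity.

Any nonzero holomorphic solution $D(z,w)$ of $D\,\partial_z\partial_wD=\partial_zD\,\partial_wD$ on a product of disks, or on $\mathbb C^2$, factorizes. Indeed, near a point with $D(z_0,w_0)\ne0$ we have $\partial_z\partial_w\ln D=0$, so
\[
D(z,w)D(z_0,w_0)=D(z,w_0)D(z_0,w),
\]
and this identity extends by analyticity. Thus $D=A(z)B(\zb)$ near every point of $\mathbb C\setminus\{0,1\}$, with $A$ and $B$ holomorphic. This has three consequences:
\begin{enumerate}
\item The zeros of $D$ are isolated, and $\ln|D|$ is subharmonic.
\item The vector field $\nabla D/D$ is divergence free away from the zeros.
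\item Its flux out of a small circle around a zero is $2\pi$ times a positive integer, the sum of the orders of $A$ and $B$.
\end{enumerate}

\emph{Step 2: The available exponents.} At the punctures $0$, $1$, $\infty$, let $re^{i\theta}$ equal $z$, $z-1$, $1/z$, respectively. Rotation and scale covariance give $g=|z|^\kappa C(0,1,1/z)$. By (H1), $g$ therefore has expansions in monomials $r^\delta(\ln r)^pe^{im\theta}$, where
\begin{equation}
\delta=E-\Delta_1-\Delta_2,\qquad
\delta=E-\Delta_2-\Delta_3,\qquad
\delta=E-\Delta_1-\Delta_3-\kappa
\label{exponents}
\end{equation}
at the three punctures, and $E$ is a dimension in the corresponding OPE. Multiplication by $z-\zb$ and the derivatives $\partial,\pb$ preserve this form and shift $\delta$ by integers. So $D$ has expansions of the same form. Each of its exponents is, up to an integer, a sum of $N$ exponents of $g$ at that puncture.

\emph{Step 3: The expansion of $D$ is not zero.} Fix a puncture and put $t=\ln r$. The circular mean of the subharmonic function $\ln|D|$ is a finite convex function of $t$. It is therefore bounded below by an affine function of $t$. If the expansion of $D$ vanished, we would have $D=O(r^K)$ for every $K$. The mean would then be at most $Kt+\mathrm{const}$ as $t\to-\infty$ for every $K$, a contradiction.

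\emph{Step 4: The leading term is a single power.} Let $\Lambda$ be the finite sum of those terms of $D$ for which $\mathrm{Re}\,\delta$ takes its smallest value $\rho$. Equation~\eqref{bilinear} keeps its form in the coordinate $\zeta=t+i\theta$. Inserting the expansion gives
\[
e^{-2\rho t}\big(\Lambda\,\partial_\zeta\partial_{\bar\zeta}\Lambda-\partial_\zeta\Lambda\,\partial_{\bar\zeta}\Lambda\big)\longrightarrow0\qquad(t\to-\infty).
\]
The left side is a finite sum of terms $t^pe^{i\nu t+im\theta}$ with real $\nu$. Such a sum tends to zero only if it vanishes identically, because the coefficient of the highest power of $t$ is almost periodic. So $\Lambda$ solves Eq.~\eqref{bilinear} exactly.

Now write
\[
\Lambda=\sum_{\alpha,\beta}P_{\alpha\beta}(\zeta+\bar\zeta)\,e^{\alpha\zeta+\beta\bar\zeta},
\qquad \mathrm{Re}(\alpha+\beta)=\rho,\quad \alpha-\beta\in\mathbb Z,
\]
with nonzero polynomials $P_{\alpha\beta}$. By the factorization in Step 1,
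\[
\Lambda=\Big(\sum_\alpha a_\alpha(\zeta)e^{\alpha\zeta}\Big)\Big(\sum_\beta b_\beta(\bar\zeta)e^{\beta\bar\zeta}\Big)
\]
with nonzero polynomials $a_\alpha$ and $b_\beta$. Hence every pair $(\alpha,\beta)$ occurs, and $P_{\alpha\beta}=a_\alpha b_\beta$. Any two values of $\alpha$ then have equal real parts and differ by an integer, so they coincide. The same is true of $\beta$. Finally, $P(\zeta+\bar\zeta)=a(\zeta)b(\bar\zeta)$ forces $a$ and $b$ to be constant, since a root of either would make $P$ vanish identically.

Thus $\Lambda=c\,r^\delta e^{im\theta}$ with $c\neq0$. It follows that $D$ has no zeros near the puncture, and that $r\partial_rD/D\to\delta$ uniformly in $\theta$.

\emph{Step 5: Counting.} Let $\delta_0,\delta_1,\delta_\infty$ be the three leading exponents. By Steps 1 and 4, $D$ has finitely many zeros. Apply the divergence theorem to $\nabla D/D$ outside small circles around the zeros and punctures, and shrink the circles. The result is
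\begin{equation}
\delta_0+\delta_1+\delta_\infty\in\mathbb Z_{\le0}.
\end{equation}
By Step 2, the left side equals, up to an integer, a sum of $N$ dimensions from each channel minus
\[
N\big[2(\Delta_1+\Delta_2+\Delta_3)+\kappa\big]=N\sum_{i=1}^4\Delta_i .
\]
With (H2), this is Eq.~\eqref{constraint}. \hfill$\square$

\subsection{The constraint for light-cone regular amplitudes}

Regard $g$ as an entire function of $(\xi,\eta)$ and put $h(s,t)=g(is,it)$ for real $s,t$. This function is polynomially bounded, and it is nonzero because $g\not\equiv0$. So
\[
h(s,t)=\int e^{i(as+bt)}\,\tilde h(a,b)\,da\,db
\]
for a tempered distribution $\tilde h$ with nonempty support. We locate this support one channel at a time.

The series~\eqref{twist} converges and is holomorphic in a domain $\Omega=\{\mathrm{Re}\,\xi<\xi_0,\ |\eta|<\eta_0\}$. It equals $g$ at the Euclidean points of $\Omega$. These contain an open subset of $\mathbb R^2$, so the equality holds throughout $\Omega$.

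Let $S=\frac12(T_{12}-\Delta_1-\Delta_2)$, a closed subset of $\mathbb R$. Take any smooth function $\psi$ with compact support disjoint from $S$. Let $\varphi$ be the Schwartz function with $\int\varphi(s)e^{ias}ds=\psi(a)$, and define
\begin{equation}
\Psi(\xi,\eta)=\int_{\mathbb R}\varphi(s)\,g(\xi+is,\eta)\,ds .
\label{filter}
\end{equation}
The growth bound in (B) makes $\Psi$ entire. In $\Omega$, absolute convergence allows us to integrate Eq.~\eqref{twist} term by term. For $a\in S$,
\[
\int\varphi(s)(\xi+is)^pe^{a(\xi+is)}ds=\partial_a^p\big[e^{a\xi}\psi(a)\big]=0 .
\]
So $\Psi$ vanishes in $\Omega$, and hence everywhere. On imaginary arguments this says $\psi(a)\tilde h(a,b)=0$. Since $\psi$ was arbitrary, every point $(a,b)$ of the support satisfies
\begin{equation}
\tau_{12}\equiv2a+\Delta_1+\Delta_2\in T_{12}.
\label{t12}
\end{equation}
The same argument with $u\leftrightarrow v$ and $1\leftrightarrow3$ gives
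\begin{equation}
\tau_{23}\equiv2b+\Delta_2+\Delta_3\in T_{23}.
\label{t23}
\end{equation}

In the third channel, homogeneity turns the OPE into
\[
g=u^{\kappa/2}\sum_{\tau,p}u^{-(\tau-\Delta_1-\Delta_3)/2}(\ln u)^p\,\hat f_{\tau p}(v/u),
\]
valid for large $\mathrm{Re}\,\xi$ and small $\eta-\xi$. We now shift both arguments in Eq.~\eqref{filter}, using $g(\xi+is,\eta+is)$. This leaves $v/u$ fixed and multiplies $\tilde h$ by $\psi(a+b)$. As before, we obtain
\begin{equation}
\tau_{13}\equiv\kappa-2a-2b+\Delta_1+\Delta_3\in T_{13}.
\label{t13}
\end{equation}
Adding Eqs.~\eqref{t12}--\eqref{t13} at any point of the support gives Eq.~\eqref{tausum}. Spins are integers, so (H2) turns this into Eq.~\eqref{constraint} with $N=1$. \hfill$\square$

\emph{Proof of the Corollary.} A quadratic spectrum with $\Delta_0=0$ obeys
\[
\Delta_{\gamma_1+\gamma_2}+\Delta_{\gamma_2+\gamma_3}+\Delta_{\gamma_1+\gamma_3}=\Delta_1+\Delta_2+\Delta_3+\Delta_\sigma .
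\]
By hypothesis $\tau_{ij}\ge\Delta_{\gamma_i+\gamma_j}$, so Eq.~\eqref{tausum} forces equality in all three channels. The support of $\tilde h$ is then a single point, and $g=e^{a\xi+b\eta}P(\xi,\eta)$ with a polynomial $P$. Without logarithms, Eq.~\eqref{twist} is bounded as $\mathrm{Im}\,\xi$ varies, so $P$ does not depend on $\xi$. The second channel shows that it does not depend on $\eta$ either. Hence $g\propto u^av^b$, which is Eq.~\eqref{CG}. \hfill$\square$

\subsection{Proof of the Lemma}

Let the ambient dimension be $m$. Almost every point of $X$ is a Lebesgue density point; let $x_0$ be one. For $x$ within distance $\epsilon$ of $x_0$, consider the $2^k$ vertices
\[
x+\epsilon\sum_{j\in J}w_j,\qquad J\subset\{1,\dots,k\}.
\]
They lie within a fixed multiple of $\epsilon$ from $x_0$. The set of $x$ for which some vertex misses $X$ therefore has measure $o(\epsilon^m)$. So for all small $\epsilon$ we can choose $x$ with every vertex in $X$.

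The alternating sum of each $A_j$ over the vertices is zero, because $A_j$ does not change along $w_j$. Hence the alternating sum of $F$ is zero. Up to a sign, this sum equals $\epsilon^k$ times the average of $\partial_{w_1}\cdots\partial_{w_k}F$ over the parallelepiped. Letting $\epsilon\to0$ shows that this derivative vanishes at $x_0$. \hfill$\square$

\subsection{A single twist family has finite rank}

We check that the Abelian case is contained in (A). Suppose that each channel exchanges one twist family, so that its expansion is a single power times a holomorphic function. Suppose also that the three expansions converge in their usual domains~\cite{HR}. In these, $z$ and $\zb$ vary independently over the sphere cut along $[1,\infty]$, $[-\infty,0]$, and $[0,1]$, respectively.

Let $u^a$ and $v^b$ be the powers in the first two channels, and put $R=u^{-a}v^{-b}g$. Then $R$ is holomorphic in each of the first two domains. The two continuations agree on the intersection, which is connected and contains Euclidean points. For fixed $\zb$ in the lower half plane, $R$ is therefore entire in $z$.

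The third channel gives $R=(z\zb)^\mu K(z,\zb)$ for some constant $\mu$, with $K$ holomorphic at $z=\infty$. By Liouville's theorem, $R$ is a polynomial in $z$ of degree at most $\mathrm{Re}\,\mu$, with coefficients holomorphic in $\zb$. Thus $g=u^av^bR$ has the form~\eqref{rank}.

\end{document}
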